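\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Reconstruction from probabilities]{Reconstruction of quantum stochastic processes from probabilities alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum stochastic process, Successive ideal measurements, Higher-order interference, Quantum correlations, Unitary and antiunitary equivalence.}

\begin{abstract}
Four axioms are given for the probabilities of successive ideal yes--no tests. They consist of linear identities and of the requirement that probabilities be nonnegative. It is proved that such probabilities come from the projection postulate on a Hilbert space if and only if the axioms can be satisfied jointly by arbitrarily many independent copies of the system. For a spatially homogeneous local system the four axioms by themselves are necessary and sufficient. No correlation kernel, positive definiteness, sum rule, bound on the dimension or quantum ancilla is assumed, and the absence of third-order interference is a consequence. The construction extends to irreversible processes in discrete time. In the homogeneous case it gives a canonical covariant model, and ergodic probabilities determine their ergodic model up to a unitary or antiunitary map. It follows that the axioms for independent copies select exactly the commuting-operator quantum correlations in every Bell scenario.
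\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov's theorem \cite{Kol} builds a random process from the probabilities of finite sequences of events, and asks of them only nonnegativity and linear consistency relations. The noncommutative reconstruction theorems of Lindblad \cite{Lin}, of Accardi, Frigerio and Lewis \cite{AFL}, and of Belavkin \cite{Bel} start from more. Their datum is a positive definite correlation kernel, which already amounts to a Hilbert space, and of which the probabilities are only the diagonal. Belavkin does pose the original problem: which probabilities of successive measurements admit a quantum model, and how far do they determine it? Since these probabilities are not additive, he then passes to kernels.

The question has also been asked in other languages. Mackey \cite{Mac} had to add Hilbert space to his quantum logic as a separate axiom. Sorkin \cite{Sor} placed quantum theory on the second level of a hierarchy of interference laws, which raises the question why it stops there. Popescu and Rohrlich \cite{PR} asked for a principle behind the quantum correlations. The operational reconstructions \cite{Har,CDP,BMU} and the exclusion of higher-order interference in \cite{BLSS} assume finite dimension together with postulates about all states and transformations, such as purification or transitivity on pure states. Most of the principles stated for one round of measurements are satisfied by the strictly larger almost quantum set \cite{NGHA}.

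The closest approach to ours is through ideal measurements. Chiribella and Yuan \cite{CY} derived the exclusivity inequalities for any number of copies from repeatability and minimal disturbance. Cabello \cite{Cab1,Cab2} combines these inequalities with a maximality principle in order to select the quantum sets of correlations. Our axioms are in the same spirit, but they are stronger in being imposed at every place of a sequence of tests. In return, no maximality principle is needed, and the conclusion concerns each individual system together with all its multi-time probabilities.

The paper has three aims. The first is to solve the existence problem in terms of probabilities, for homogeneous local systems (Theorem 1) and for general, possibly irreversible processes (Theorem 3). The second is to show that interference of second order in one system forbids interference of third order in any independent system that can be tested jointly with it (Theorem 2). The third is to find how much of the model the probabilities determine (Theorem 4).

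Several ingredients have a history. The proof of Theorem 2 is an interchange argument of the kind introduced by Eckmann and Hilton \cite{EH}. It uses ideal tests on a second system; commuting controls on the arms of an interferometer do not by themselves bound the order of interference \cite{Mult}. The decomposition into one-slit and two-slit parts under Sorkin's rule is known from \cite{UBE,Nie}. Our formula for the kernel is a version of the familiar Hadamard test, with a control that is not assumed to be quantum. The idea that composition turns weak into strong positivity is due to Bo\"es and Navascu\'es \cite{BN} and to Dowker and Wilkes \cite{DW}. They start from a decoherence functional and a product rule for it, neither of which is available here.

\section{Laws of Successive Tests in the Narrow Sense}

1. An \emph{event system} is a set $X$ of elementary events with a family $K$ of finite subsets of $X$, called \emph{contexts}, which contains the one-point sets and is closed under taking subsets. For $k\in K$ let $\mathcal B_k$ be the subalgebra generated by $k$ in the free Boolean algebra on $X$. The \emph{events} are the elements of $\mathcal B=\bigcup_k\mathcal B_k$, and events are \emph{compatible} if they lie in one $\mathcal B_k$. We write $\bar B$ for the complement, $BC$ for the meet, $B+C$ for a disjoint join, and
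\[
A\to B=\bar A\vee B
\]
for the event ``if $A$, then $B$'' formed from compatible $A,B$.

A \emph{word} $w=[B_1]\cdots[B_n]$ stands for testing $B_1,\dots,B_n$ in this order and obtaining the answer ``yes'' every time. The empty word is $\emptyset$.

\begin{definition}
A \emph{law} on $(X,K)$ is a real function $\mu$ on words such that, for all words $v,w$:
\begin{enumerate}
\item[$1^0$] $\mu(w)\ge0$ and $\mu(\emptyset)=1$;
\item[$2^0$] $\mu(w[B])+\mu(w[\bar B])=\mu(w)$;
\item[$3^0$] $\mu(v[B][C]w)=\mu(v[BC]w)$ for compatible $B,C$, and $\mu(v[1]w)=\mu(vw)$;
\item[$4^0$] $\mu(v[A\to B][\bar A\to C]w)=\mu(v[\bar A\to C][A\to B]w)$ if $A$ is compatible with $B$ and with $C$.
\end{enumerate}
The law \emph{has interference} if $\mu(vw)\ne\mu(v[Q]w)+\mu(v[\bar Q]w)$ for some $v,Q,w$.
\end{definition}

Axiom $2^0$ says that a later test does not affect earlier answers. Axiom $3^0$ says that the tests are ideal: passing two compatible tests is the same as passing their conjunction. Axiom $4^0$ says that two tests conditioned on opposite values of one event can be made in either order. In any orthomodular poset it follows from $3^0$, because the complements $A\bar B$ and $\bar A\bar C$ of the two events are orthogonal, hence compatible.

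2. A \emph{realization} of $\mu$ consists of a complex Hilbert space $\mathcal H$, a unit vector $\xi$, and a map $\pi$ from $\mathcal B$ to the orthogonal projections which is a Boolean homomorphism on each $\mathcal B_k$, such that
\begin{equation}\label{born}
\mu(w)=\|\xi(w)\|^2,\qquad \xi([B_1]\cdots[B_n])=\pi(B_n)\cdots\pi(B_1)\xi .
\end{equation}
Its \emph{kernel} is $(\xi(w)\mid\xi(w'))$. It is \emph{minimal} if the vectors $\xi(w)$ span a dense subspace.

Every function of the form \eqref{born} is a law. Axioms $1^0$--$3^0$ are clear, and $4^0$ holds because $\pi(\bar A)+\pi(A)\pi(B)$ commutes with $\pi(A)+\pi(\bar A)\pi(C)$.

The converse fails for an isolated small system. Take two incompatible elementary events $P,R$, each of which keeps for ever the answer it first gave. Let the first answers be fair coins, except that the first answer to $R$ is ``yes'' if $P$ has been tested before. This defines a law. In a minimal realization we would have $\pi(\bar P)\pi(R)\pi(P)=0$, so that $\pi(P)$ and $\pi(R)$ would commute. But $\mu([P][\bar R])=0$ and $\mu([\bar R][P])=1/4$.

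3. This cannot happen in an extended homogeneous system. A \emph{symmetry} is a map $s:X\to X$ that takes contexts to contexts. It acts on events and on words. A symmetry $\tau$ is \emph{separating} if for every finite $Y\subset X$ there is $L\ge 1$ such that
\begin{equation}\label{sep}
\tau^{n_0}k_0\cup\dots\cup\tau^{n_r}k_r\in K
\end{equation}
whenever $k_0,\dots,k_r\subset Y$ are contexts and the integers $n_i\ge0$ differ pairwise by at least $L$. Examples are a shift of a lattice system and a spacelike translation of a field, when contexts in mutually distant regions form a context together.

\begin{theorem}
Let $\mu$ be a function on words that is invariant under a separating symmetry. Then $\mu$ has a realization if and only if it satisfies $1^0$--$4^0$. The realization can be chosen minimal and covariant: the semigroup of all symmetries $s$ preserving $\mu$ is represented by isometries $V_s$ with $V_s\xi=\xi$ and $V_s\pi(B)=\pi(sB)V_s$.
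\end{theorem}

Existence is deduced from Theorem 3 at the end of Section 4. Covariance is part of Theorem 4.

\section{Definition and Properties of a General Process}

1. To allow an arbitrary evolution between tests, we add a letter $\theta$ for the passage of one unit of time. A \emph{process} is a function $\mu$ on words in the enlarged alphabet that satisfies $1^0$--$4^0$ and $\mu(w\theta)=\mu(w)$. A law becomes a process if $\theta$ is ignored. A realization of a process includes an isometry $J$ of $\mathcal H$, and $\mu(w)=\|\xi(w)\|^2$ with
\[
\xi(\emptyset)=\xi,\qquad \xi(w[B])=\pi(B)\xi(w),\qquad \xi(w\theta)=J\xi(w).
\]

This covers the irreversible processes of \cite{Bel} in discrete time. Let $I_l$, $l\ge0$, be the embeddings of $\mathcal H$ into its inductive limit under $J$, so that $I_{l+1}J=I_l$. The representations $\pi_l(B)=I_l\pi(B)I_l^*$ have increasing units, and
\[
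\mu([B_0]\theta[B_1]\cdots\theta[B_n])=\|\pi_n(B_n)\cdots\pi_0(B_0)I_0\xi\|^2 .
\]
If $X$ is itself a context, only these chronological probabilities occur.

2. Any process $\lambda$ has a linear form. Extend $\lambda$ linearly to the free real algebra $F$ on the letters, and let $E$ be the quotient of $F$ by the left ideal
\[
\{f:\lambda(xf)=0\text{ for all words }x\}.
\]
Let $u\in E$ be the class of $\emptyset$. The letters act on $E$ by left multiplication. An element $f\in F$ acts as zero exactly when $\lambda(xfy)=0$ for all words $x,y$.

The axioms give $0\le\lambda(xy)\le\lambda(x)\le1$ and $\lambda(x[0])=0$ for words $x,y$. Thus, on $E$,
\[
[0]=0,\quad[1]=1,\quad[B][C]=[BC],\quad([B]+[\bar B])u=u,\quad\theta u=u,
\]
with $B,C$ compatible. In particular $[B+C]u=[B+C]([B]+[\bar B])u=[B]u+[C]u$.

Two further rules will be used throughout. If $A,A',B$ are compatible and $A,A',C$ are compatible, then
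\begin{equation}\label{comm}
AA'=0\quad\Longrightarrow\quad[A\to B][A'\to C]=[A'\to C][A\to B].
\end{equation}
This is $4^0$, because $A'\to C=\bar A\to(A'\to C)$. Next, for compatible $A,B$ and $m\in E$,
\begin{equation}\label{slide}
[\bar A]m=0,\quad([B]+[\bar B])m=m\quad\Longrightarrow\quad[A\to B]m=[B]m,
\end{equation}
because $[A\to B][B]=[B]$ and $[A\to B][\bar B]=[\bar B][\bar A]$.

The interference terms of second and third order, for an event $Q$ and for a partition $A_1+A_2+A_3=1$ in some $\mathcal B_k$, are
\[
\Gamma_Q=1-[Q]-[\bar Q],\qquad
\Sigma=\prod_{r=1}^3(1-[\bar A_r])=1-\sum_{r<s}[A_r+A_s]+\sum_r[A_r].
\]
\emph{Sorkin's rule} is the statement that every such $\Sigma$ acts as zero on $E$.

3. Let $\mu$ be a process on $(X,K)$ and $\nu$ a law on $(X',K')$. Let $X^{(N)}$ be the disjoint union of $X$ and $N$ copies of $X'$. Its contexts are the unions of contexts, one from each part.

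\begin{definition}
An $N$-fold \emph{coupling} of $\mu$ with $\nu$ is a process $\lambda$ on $X^{(N)}$ such that:
\begin{enumerate}
\item[(a)] $\lambda=\mu$ on words formed from $\theta$ and the events of $X$;
\item[(b)] (independence) $\lambda(xy)=\lambda(x)\nu(y)$ if $y$ is a word in the events of one copy and the word $x$ does not involve that copy;
\item[(c)] (the copies do not evolve) $\theta$ commutes on $E$ with $[C]$ whenever $C$ depends on the copies only.
\end{enumerate}
\end{definition}

For laws, condition (c) is void. By $3^0$ and (c), the letters of one copy commute with all words that do not involve it. No rule is prescribed for the probabilities of joint tests such as $B\vee C$ with $B,C$ in different parts. They need only exist and obey the axioms.

\begin{theorem}
Let $\nu$ have interference, and let $\lambda$ be an $(N+1)$-fold coupling of $\mu$ with $\nu$, where $N\ge0$. Then the $N$-fold coupling obtained by discarding the last copy satisfies Sorkin's rule.
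\end{theorem}

\begin{proof}
Let the partition $A_1,A_2,A_3$ and the words $x,y$ not involve the last copy, and put $m=\Sigma yu$. Then $[\bar A_r]m=0$ for $r=1,2,3$. For every event $B$ of the last copy we also have $([B]+[\bar B])m=m$.

For such events put $B^{(r)}=[A_r\to B]$. By $3^0$, \eqref{comm} and \eqref{slide},
\[
[B]=B^{(1)}B^{(2)}B^{(3)},\qquad B^{(r)}C^{(s)}=C^{(s)}B^{(r)}\quad(r\ne s),\qquad B^{(r)}m=[B]m .
\]
Thus the index of an operator that stands next to $m$ can be changed at will. Using all three indices, we obtain
\begin{align*}
B^{(1)}C^{(1)}m&=B^{(1)}C^{(2)}m=C^{(2)}B^{(1)}m=C^{(2)}B^{(3)}m=B^{(3)}C^{(2)}m\\
&=B^{(3)}C^{(1)}m=C^{(1)}B^{(3)}m=C^{(1)}B^{(1)}m,
\end{align*}
and likewise for the indices $2$ and $3$.

Let $M$ be the smallest subspace that contains $m$ and is invariant under all $B^{(r)}$. For any fixed $s$ it is spanned by the vectors $pm$, where $p$ is a product of operators of index $s$. Indeed $B^{(r)}pm=pB^{(s)}m$ for $r\ne s$. Moreover, for $r\ne s$,
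\[
B^{(r)}C^{(r)}pm=pB^{(r)}C^{(r)}m=pC^{(r)}B^{(r)}m=C^{(r)}B^{(r)}pm .
\]
Hence all the operators $B^{(r)}$ commute on $M$, and so do all the letters of the last copy.

Choose $v,Q,v'$ in that copy with $\nu(v\Gamma_Qv')\ne0$. Then $v\Gamma_Qv'm=vv'\Gamma_Qm=0$. By independence,
\[
0=\lambda(x\,v\Gamma_Qv'\,\Sigma y)=\lambda(x\Sigma y)\,\nu(v\Gamma_Qv').
\]
Therefore $\lambda(x\Sigma y)=0$.
\end{proof}

\section{Existence and Reconstruction of the Process}

The main result is the following. The auxiliary law $\nu$ in its first assertion is not assumed to be quantum, and its interference may be arbitrarily weak.

\begin{theorem}
Let $\mu$ be a process and $\nu$ a law with interference. If $\mu$ has an $N$-fold coupling with $\nu$ for every $N$, then $\mu$ has a realization. Conversely, if $\mu$ and $\nu$ have realizations, then such couplings exist.

Moreover, a law has a realization if and only if it has an $N$-fold coupling with itself for every $N$.
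\end{theorem}

Couplings of realizations are given by tensor products, with $\theta$ represented by $J\otimes1$. The proof of existence has five stages.

\medskip
1. \textbf{Decomposition into pairs of paths.} Choose $v,Q,v'$ with $\nu(v\Gamma_Qv')\neq0$. Sum this number over all words obtained from $v'$ by complementing some of its letters. By $2^0$ the sum is $\nu(v\Gamma_Q)=0$, so we may assume that the number is negative. Define $\delta$ and $\eta$ by
\begin{equation}\label{eta}
\nu(v(1-\Gamma_Q)v')=\delta,\qquad\nu(v\Gamma_Qv')=-\eta\delta .
\end{equation}
The sum of these two numbers is $\nu(vv')\ge0$. Hence $\delta>0$ and $0<\eta\le1$.

Fix $N\ge2$. By Theorem 2 there is an $N$-fold coupling $\lambda$ that satisfies Sorkin's rule, and we work in its space $E$. Let $v_i,Q_i,v_i',\Gamma_i$ denote $v,Q,v',\Gamma_Q$ in the $i$-th copy. Let $\mathcal Q$ be the Boolean algebra generated by $Q_1,\dots,Q_N$. Its atoms $A_a$ are indexed by $a\in G=\mathbb Z_2^N$, with $A_a\le Q_i$ exactly when $a_i=1$.

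The operators $n_a=1-[\bar A_a]$ are commuting idempotents, and
\[
[C]=\prod_{A_a\not\le C}(1-n_a),\qquad C\in\mathcal Q .
\]
In particular $\prod_a(1-n_a)=0$. For distinct $a,b,c$, apply Sorkin's rule to the partition formed by $A_a$, $A_b$ and the rest, and multiply by $n_c$. Since $[A_a+A_b]n_c=0$, this gives $n_an_bn_c=0$. Consequently
\[
E=\bigoplus_{\{a,b\}}E_{ab},
\]
where the sum runs over unordered pairs, $a=b$ is allowed, and $n_c$ acts on $E_{ab}$ as $1$ for $c\in\{a,b\}$ and as $0$ otherwise.

On $E_{ab}$ the letter $[C]$, $C\in\mathcal Q$, acts as $1$ if $A_a\vee A_b\le C$, and as $0$ otherwise. Hence, for $d\in G$,
\[
\Gamma^d=\prod_{d_i=1}\Gamma_i\prod_{d_i=0}(1-\Gamma_i)
\]
is the projection onto the sum of the $E_{ab}$ with $a+b=d$.

\medskip
2. \textbf{Controlled words.} Let $W_n$ be the set of words in $\theta$ and the events of $X$ in which $\theta$ occurs exactly $n$ times. Let $C_r\in\mathcal Q$ be disjoint, and let $w^r=w^r_0\theta w^r_1\cdots\theta w^r_n\in W_n$. Define
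\[
\langle C_1:w^1,\ C_2:w^2,\dots\rangle=T_0\theta T_1\cdots\theta T_n,\qquad T_l=\prod_r(C_r\to w^r_l),
\]
where $C\to w$ is obtained from $w$ by replacing every letter $[B]$ by $[C\to B]$. By \eqref{comm} the order of the factors in $T_l$ is immaterial. A controlled word is an ordinary word of $X^{(N)}$, so its probability is nonnegative whatever words are placed before and after it.

All its letters commute with the $n_a$ and therefore preserve each $E_{ab}$. On $E_{ab}$ we have $[A_a\vee A_b]=1$, so the action of $[C\to B]$ there depends only on $C(A_a\vee A_b)$. This has two consequences. If $A_a\le C_r$, the controlled word acts on $E_{aa}$ as $w^r$. If $A_a\le C_r$ and $A_b\le C_s$ with $r\ne s$, it acts on $E_{ab}$ as $\langle A_a:w^r,\ A_b:w^s\rangle$.

For $w,w'\in W_n$ put
\[
S_j(w,w')=\tfrac12\bigl(\langle Q_j:w,\ \bar Q_j:w'\rangle+\langle Q_j:w',\ \bar Q_j:w\rangle\bigr).
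\]
Then $S_j(w,w)=w$, by \eqref{comm} and $[Q_j\to B][\bar Q_j\to B]=[B]$. If $a_j\ne b_j$, then on $E_{ab}$
\begin{equation}\label{Sab}
S_j(w,w')=\tfrac12\bigl(\langle A_a:w,\ A_b:w'\rangle+\langle A_a:w',\ A_b:w\rangle\bigr).
\end{equation}
The right side does not contain $j$. Therefore
\begin{equation}\label{ij}
S_i(w,w')\Gamma_i\Gamma_j=S_j(w,w')\Gamma_i\Gamma_j .
\end{equation}

\medskip
3. \textbf{Reconstruction of the kernel.} Define a real symmetric kernel on each $W_n$ by
\begin{equation}\label{kernel}
\kappa(w,w')=-\frac1{\eta\delta}\,\lambda\bigl(v_jS_j(w,w')\Gamma_jv_j'\bigr).
\end{equation}
It does not depend on $j$. To see this, place \eqref{ij} between $v_iv_j$ and $v_i'v_j'$, apply $\lambda$, and factor out on each side the copy that does not occur in $S$. The kernel has the following properties:
\begin{enumerate}
\item[(i)] $\kappa(w,w)=\mu(w)$;
\item[(ii)] $\kappa(w[B],w')=\kappa(w,w'[B])$, and this is an additive function of $B$ on each $\mathcal B_k$, equal to $\kappa(w,w')$ at $B=1$;
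\item[(iii)] $\kappa(w[B][C],w')=\kappa(w[BC],w')$ for compatible $B,C$;
\item[(iv)] $\kappa(w\theta,w'\theta)=\kappa(w,w')$.
\end{enumerate}
Property (i) follows from $S_j(w,w)=w$, independence and \eqref{eta}. Property (iii) follows from $3^0$.

For the other two put $m=\Gamma_jv_j'u$. Then $\theta m=m$, which gives (iv). Also $[Q_j]m=[\bar Q_j]m=0$, and $[B]m=\Gamma_jv_j'[B]u$ is additive in the event $B$ of $X$. By \eqref{slide}, $[Q_j\to B]m=[\bar Q_j\to B]m=[B]m$. Together with \eqref{comm} this gives
\[
S_j(w[B],w')m=S_j(w,w')[B]m=S_j(w,w'[B])m,
\]
which proves (ii).

\medskip
4. \textbf{Positivity.} Let $(w^c)_{c\in G}$ be any family in $W_n$. For $t\in G$ let $T^t$ be the controlled word that attaches $w^{a+t}$ to $A_a$ for every $a$. For $d\ne0$ choose an index $j(d)$ with $d_{j(d)}=1$. Then
\begin{equation}\label{sum}
\sum_{t\in G}T^t=\sum_{c\in G}w^c\,\Gamma^0+\sum_{d\ne0}\sum_{c\in G}S_{j(d)}(w^c,w^{c+d})\,\Gamma^d .
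\end{equation}
Indeed, on $E_{aa}$ both sides act as $\sum_cw^c$. On $E_{ab}$ with $a+b=d\ne0$ the left side acts as $\sum_c\langle A_a:w^c,\ A_b:w^{c+d}\rangle$. So does the right side, by \eqref{Sab} and the substitution $c\mapsto c+d$.

Place \eqref{sum} between $v_1\cdots v_N$ and $v_1'\cdots v_N'$ and apply $\lambda$. The left side becomes a sum of probabilities. On the right, each copy that does not occur in $S$ factors out by independence and contributes $\delta$ or $-\eta\delta$. After division by $\delta^N$ we obtain
\begin{equation}\label{main}
\sum_{c,c'\in G}(-\eta)^{|c+c'|}\,\kappa(w^c,w^{c'})\ge0,
\end{equation}
where $|d|$ is the number of nonzero coordinates of $d$.

The word $o=\theta^n[0]$ satisfies $\kappa(o,\cdot)=0$, by (ii). Put $w,w'$ at two points of $G$ at distance $1$ or $2$, and $o$ at all other points. Then \eqref{main} and (i) give
\begin{equation}\label{bound}
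|\kappa(w,w')|\le\eta^{-2}.
\end{equation}

Extend $\kappa$ bilinearly. Let $z=\sum z_iw_i$ with $w_i\in W_n$ and real coefficients such that $\sum|z_i|\le1$. Write $z=z^+-z^-$ according to the signs of the coefficients. Choose the words $w^c$ independently at random, as follows. For even $|c|$ let $w^c=w_i$ with probability $z_i^+$, for odd $|c|$ let $w^c=w_i$ with probability $z_i^-$, and in both cases let $w^c=o$ with the remaining probability. Put
\[
\alpha=\sum_{|d|\text{ even}}\eta^{|d|},\qquad\beta=\sum_{|d|\text{ odd}}\eta^{|d|},\qquad\text{so that}\quad\alpha\pm\beta=(1\pm\eta)^N .
\]
The expectation of \eqref{main}, divided by $2^{N-1}$, is
\[
\sum_i|z_i|\mu(w_i)+(\alpha-1)\bigl(\kappa(z^+,z^+)+\kappa(z^-,z^-)\bigr)-2\beta\,\kappa(z^+,z^-)\ge0 .
\]
The first sum is at most $1$, and $|\alpha-1-\beta|\le1$. By \eqref{bound}, $|\kappa(z^+,z^+)|+|\kappa(z^-,z^-)|\le\eta^{-2}$. Hence $\beta\kappa(z,z)\ge-2\eta^{-2}$, that is,
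\begin{equation}\label{rate}
\kappa(z,z)\ge-\frac{4}{\eta^2\bigl((1+\eta)^N-(1-\eta)^N\bigr)} .
\end{equation}
Thus the defect of positivity decreases exponentially with the number of copies, uniformly in the length of the words.

\medskip
5. \textbf{Reconstruction of $\mathcal H$, $\pi$ and $J$.} The number $\eta$ does not depend on $N$. By \eqref{bound} and Tychonoff's theorem, the kernels obtained for $N=2,3,\dots$ have a pointwise cluster point, which we again call $\kappa$. It satisfies (i)--(iv), and by \eqref{rate} it is positive semidefinite on each $W_n$. These properties persist when we put $\kappa=0$ between different $W_n$.

A real symmetric positive semidefinite kernel is also positive semidefinite over $\mathbb C$. So there are vectors $\xi(w)$, spanning a dense subspace of a Hilbert space $\mathcal H$, with $(\xi(w)\mid\xi(w'))=\kappa(w,w')$. Extend $\xi(\cdot)$ linearly. By (ii) and (iii),
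\[
\|\xi(z[B])\|^2=(\xi(z[B])\mid\xi(z))\le\|\xi(z[B])\|\,\|\xi(z)\| .
\]
Hence $\pi(B)\xi(w)=\xi(w[B])$ defines a contraction. By (ii) and (iii) again, it is an orthogonal projection, and $\pi$ is a Boolean homomorphism on each $\mathcal B_k$. By (iv), $J\xi(w)=\xi(w\theta)$ defines an isometry. By (i) we have a realization of $\mu$, with $\xi=\xi(\emptyset)$.

For the last assertion of the theorem take $\nu=\mu$ if $\mu$ has interference. If it has none, then $[C]+[\bar C]=1$ on its space $E$ for every $C$, and so
\[
[B][C][\bar B]+[B][\bar C][\bar B]=0 .
\]
By $1^0$ each of the two terms acts as zero. Applying this to $B$ and to $\bar B$ gives $[B][C]=[B][C][B]=[C][B]$. Thus the letters are commuting idempotents, and $\kappa(w,w')=\mu(ww')$ satisfies (i)--(iii). The atoms of the Boolean algebra generated by finitely many of these idempotents are words, and the square of a real combination of atoms is a nonnegative combination of them. So $\kappa$ is positive semidefinite, and the construction above applies. This completes the proof of Theorem 3. \qed

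\medskip
We now deduce the existence part of Theorem 1. The point is that a homogeneous system contains its own independent copies.

Let $\mathcal A$ be the universal unital $C^*$-algebra generated by projections indexed by $X$ that commute within each context. We identify events with projections in $\mathcal A$ and call their products \emph{monomials}. By the GNS construction, minimal realizations of $\mu$ correspond to states $\varphi$ on $\mathcal A$ with
\begin{equation}\label{state}
\mu([B_1]\cdots[B_n])=\varphi(aa^*),\qquad a=B_1\cdots B_n .
\end{equation}
The laws that have a realization therefore form a convex set, compact for pointwise convergence. So do the laws invariant under the separating symmetry $\tau$, and we call the extreme points of the latter set \emph{ergodic}. By the Krein--Milman theorem it suffices to realize an ergodic law $\mu$.

Fix $N$, and form $X^{(N)}$ with $X'=X$. For $n\in\mathbb N^N$ let $\sigma_n:X^{(N)}\to X$ be the identity on $X$ and $\tau^{n_i}$ on the $i$-th copy. By \eqref{sep}, $\sigma_n$ takes any given context to a context for all $n$ outside a set of density zero. Let $\mathsf M_n$ be the limit along a free ultrafilter of the averages over the cubes $\{1,\dots,l\}^N$. This mean is translation invariant and ignores sets of density zero. Hence
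\[
\lambda(x)=\mathsf M_n\,\mu(\sigma_nx)
\]
is a law on $X^{(N)}$, equal to $\mu$ on $X$ and on each copy.

Let $x$ be a word that does not involve the $i$-th copy. For a word $y$ of $X$ let $y_i$ be the corresponding word in that copy, and put $\rho(y)=\lambda(xy_i)$. The function $\rho$ satisfies $2^0$--$4^0$. It is $\tau$-invariant, because $\sigma_nx$ does not depend on $n_i$. Finally,
\[
0\le\rho(y)=\lambda(y_ix)\le\lambda(y_i)=\mu(y).
\]
So $\rho$ and $\mu-\rho$ are nonnegative multiples of invariant laws, and ergodicity gives $\rho=\lambda(x)\mu$. This is independence. Thus $\lambda$ is an $N$-fold coupling of $\mu$ with itself, and Theorem 3 applies. \qed

\section{Equivalence and Interpretation}

1. Passing to the complex conjugate Hilbert space changes no probability, so the imaginary part of the kernel cannot be fully determined by $\mu$. For an ergodic homogeneous system only its sign is lost. Every symmetry induces an endomorphism of $\mathcal A$. We call a minimal realization \emph{ergodic} if its state is extreme among the $\tau$-invariant states.

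\begin{theorem}
Let $\mu$ be a law invariant under a separating symmetry $\tau$.
\begin{enumerate}
\item[(a)] The kernels of all realizations of $\mu$ have the same real part. There is a minimal realization with real kernel. It is unique up to unitary equivalence and is covariant in the sense of Theorem 1.
\item[(b)] If $\mu$ is ergodic, it has an ergodic realization, and any two ergodic realizations are unitarily or antiunitarily equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\varphi$ be any state satisfying \eqref{state}, invariant or not. Let $\mathcal O\subset\mathcal A$ be the real span of the elements $aa^*$ with $a$ a monomial. On $\mathcal O$ the state $\varphi$ is determined by $\mu$ and is $\tau$-invariant. Also $a\mathcal Oa^*\subset\mathcal O$ for every monomial $a$.

Fix a monomial $a$ and put $c=\frac12(a+a^*)-aa^*$. We must show that $\varphi(c)$ is determined by $\mu$. The element $c$ vanishes modulo commutators of events, and $RQ-QR=RQ\bar R-\bar RQR$. Hence $c$ is a real linear combination of monomials
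\[
z_ry_r,\qquad z_r=x_rR_rQ_r\bar R_r,\qquad r=1,\dots,p,
\]
with events $R_r,Q_r$ and monomials $x_r,y_r$. Let $Y\subset X$ be a finite set on which all these events and the factors of $a$ depend, and take $L$ as in \eqref{sep}. Put
\[
g=\frac1p\sum_rz_rz_r^*,\qquad g_i=\tau^{iL}g,\qquad h_n=\prod_{i=1}^n(1-g_i).
\]
The algebras generated by the sets $\tau^{iL}Y$, $i\ge0$, commute with each other, and $0\le g_i\le1$.

Let $z=xRQ\bar R$ be one of the monomials $\tau^{iL}z_r$ with $i\ge1$. The element
\[
m=Q\bar R\bar Q+\bar Q\bar RQ=\bar R-Q\bar RQ-\bar Q\bar R\bar Q
\]
lies in $\mathcal O$. The elements $t=aQ+\bar Q$ and $t'=Q+a\bar Q$ are monomials, being products of events $Q\to B$ and $\bar Q\to B$ respectively. Direct calculation gives
\[
tmt^*+t'm(t')^*=(a+a^*)m,\qquad xRmRx^*=-2zz^* .
\]
It follows that $(a+a^*)zz^*\in\mathcal O$, and hence $cg_i\in\mathcal O$. If an element of $\mathcal O$ commutes with $z$, its product with $zz^*$ is again in $\mathcal O$. Expanding the products, we conclude that $c(1-h_n)$, $h_n$ and $gh_n$ all lie in $\mathcal O$.

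Since $\tau^L((1-g)h_n)=h_{n+1}$, invariance on $\mathcal O$ gives
\[
\varphi(gh_n)=\varphi(h_n)-\varphi(h_{n+1})\longrightarrow0,
\]
the sequence $\varphi(h_n)$ being nonincreasing and nonnegative. By the Schwarz inequality,
\[
|\varphi(z_ry_rh_n)|^2\le\varphi(z_rz_r^*h_n)\le p\,\varphi(gh_n)\longrightarrow0 .
\]
Thus $\varphi(c)=\lim_n\varphi(c(1-h_n))$ is determined by $\mu$, and so is $\operatorname{Re}\varphi(a)$.

The average $\varphi_0$ of $\varphi$ and the state of the conjugate realization satisfies \eqref{state} and is real on monomials. By what has just been proved it is the only such state. If a symmetry $s$ preserves $\mu$, then $\varphi_0\circ s$ has the same two properties, so $\varphi_0\circ s=\varphi_0$. The required isometries are given by $V_s\xi(w)=\xi(sw)$.

(b) The invariant states satisfying \eqref{state} form a closed set that contains $\varphi_0$. Since $\mu$ is ergodic, this set is a face of the set of all invariant states. It therefore contains an extreme invariant state $\varphi$.

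Let $0\le b\le1$ be a polynomial in the events. Any such polynomial commutes with $\tau^nb$ for large $n$. So $a\mapsto\mathsf M_n\varphi(a\,\tau^nb)$ is an invariant positive functional dominated by $\varphi$, and by extremality it equals $\varphi(b)\varphi$. By linearity the same formula holds for every monomial $b$. Taking real parts, we obtain for all monomials $a,b$
\[
\operatorname{Im}\varphi(a)\operatorname{Im}\varphi(b)=\varphi_0(a)\varphi_0(b)-\mathsf M_n\varphi_0(a\,\tau^nb).
\]
Thus $\operatorname{Im}\varphi$ is determined on monomials up to one common sign. The kernels of two ergodic realizations are therefore equal or complex conjugate, and the correspondence $\xi(w)\mapsto\xi'(w)$ extends to a unitary or an antiunitary equivalence.
\end{proof}

2. Consider a Bell scenario with finitely many parties, settings and outcomes. Code the outcomes of each measurement by bits. Let $X$ be the set of all these bits, and let a context contain bits of at most one measurement of each party. A correlation assigns probabilities to the one-letter words, with unused codes having probability zero. It is a \emph{commuting-operator} correlation if it is given by a vector state and projective measurements, those of different parties commuting. The last assertion of Theorem 3 gives at once the following.

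\begin{corollary}
A correlation is a commuting-operator correlation if and only if it extends to a law that can be coupled with any number of independent copies of itself.
\end{corollary}

In particular, the almost quantum correlations of \cite{NGHA} that lie outside the commuting-operator set have no such extension. The same argument applies to any contextuality scenario, since $K$ is arbitrary. By \cite{MIP}, the set selected is in general strictly larger than the closure of the tensor-product correlations.

3. For a quantum logic, Theorem 1 supplies the Hilbert space that is postulated in \cite{Mac}.

\begin{corollary}
Let $\mathcal L$ be an orthomodular lattice with an automorphism $\tau$ such that, for any $B,C\in\mathcal L$, the elements $B$ and $\tau^nC$ are compatible for all large $n$. Then every $\tau$-invariant function on finite sequences from $\mathcal L$ that satisfies $1^0$--$3^0$ has the form \eqref{born}, where $\pi$ maps $\mathcal L$ into projections and preserves complements and finite orthogonal joins.
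\end{corollary}

\begin{proof}
Take $X=\mathcal L$, with the finite pairwise compatible sets as contexts. Then $\tau$ is separating. Each context generates a Boolean subalgebra of $\mathcal L$, so events can be evaluated in $\mathcal L$, and the given function becomes a function $\mu$ on words. Axiom $4^0$ holds by the remark after Definition 1. Take a minimal realization by Theorem 1. If an event $B$ evaluates to $0$, then $\|\pi(B)\xi(w)\|^2=\mu(w[B])=0$ for all $w$, so $\pi(B)=0$. Hence $\pi$ respects every Boolean relation among compatible elements.
\end{proof}

Neither atomicity nor a covering law is used. We make no claim about meets of incompatible elements.

4. The scope of the hypotheses should be kept in view. They require ideal tests of Boolean combinations of events from different copies or distant regions, and all the information in the proof comes from these tests. In Theorem 1 the tests may be applied in any order, as in the narrow sense of \cite{AFL,Bel}. We do not assert that the chronologically ordered probabilities on Minkowski space suffice by themselves. Theorem 3 does concern real time and an arbitrary irreversible evolution, but there the auxiliary copies must stay at rest while the system evolves.

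5. Finally, the classical theory appears as the case set aside at the end of Stage 5. If a law has no interference, its tests commute, its values are the finite-dimensional distributions of a family of random variables indexed by $X$, and the reconstructed space is $L^2$ of Kolmogorov's measure on $\{0,1\}^X$. If a law that can be coupled with its copies has any interference at all, then one destructive fringe, repeated in those copies, both removes the higher orders of interference and forces positive definiteness. In both cases the only inequality assumed is $\mu\ge0$.

\end{document}
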